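# An elementary proof of the similarity degree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that if every bounded unital homomorphism $u$ from an operator algebra into $B(H)$ is similar to a contractive one, then the similarity can be chosen with condition number $O(\|u\|^d)$. The best exponent $d$ is an integer, and it is the length of a matrix factorization. We give a short proof, in the full generality of his similarity settings. It rests on the Hahn–Banach theorem and one lemma of linear algebra, and it quotes no theorem of operator space theory.

**Plan**

- §0. Introduction
- §1. Hermitian tensors. Preliminary results
- §2. Main results
- §3. Similarity settings
- §4. Operator algebras

## §0. Introduction

Let $A$ be a unital operator algebra, that is, a closed algebra of Hilbert space operators containing the identity. We call a unital homomorphism $u\colon A\to B(H)$ a *morphism*. Write $\operatorname{Sim}(u)$ for the infimum of $\|S\|\,\|S^{-1}\|$ over the invertible $S$ that make $S^{-1}u(\cdot)S$ contractive, and $\Phi(c)$ for the supremum of $\operatorname{Sim}(u)$ over $\|u\|\le c$. Pisier discovered the following.

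**Theorem 0.1** ([P1, §§0 and 4]).

*(a) If every bounded morphism of $A$ is similar to a contractive one, there are an integer $d\ge0$ and a constant $K$ such that $c^d\le\Phi(c)\le Kc^d$ for all $c\ge1$.*

*(b) For an integer $N\ge0$ the following are equivalent.*

1. *There are $K$ and $0\le\nu<N+1$ such that $\|u\|_{cb}\le K\|u\|^\nu$ for all bounded morphisms $u$.*
2. *There is $K$ such that, for all $n$, each $f\in M_n(A)$ is a product $\alpha_0D_1\alpha_1\cdots D_N\alpha_N$ of scalar matrices $\alpha_i$ and diagonal matrices $D_i$ over $A$, with $\prod\|\alpha_i\|\prod\|D_i\|\le K\|f\|$.*
3. *There is $K$ such that $\|u\|_{cb}\le K\|u\|^N$ for all bounded morphisms $u$.*

*If every bounded morphism is completely bounded, these conditions hold for some $N$, and the least such $N$ is $d$.*

The main theorem of [P1] is more general. A *similarity setting* consists of a unital algebra $\mathcal A$ and a generating linear subspace $E\subset\mathcal A$ with an operator space structure. One puts $|u|=\|u_{|E}\|_{cb}$ and assumes that some injective morphism of $\mathcal A$ has $|u|\le1$. The quantities $\operatorname{Sim}(u)$ and $\Phi(c)$ are defined as above, with $|u|$ in place of $\|u\|$. The *similarity property* says that $\operatorname{Sim}(u)<\infty$ whenever $|u|<\infty$.

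Let $\tilde A_1$ be the completion of $\mathcal A$ for the matrix norms $\sup_{|u|\le1}\|u(f)\|$. Each linear map $v\colon E\to B(H)$ extends to a morphism $\hat v$ of the tensor algebra $\bigoplus_{j\ge0}E^{\otimes j}$. Let $OA(E)$ be the completion of the tensor algebra for the matrix norms $\sup_{\|v\|_{cb}\le1}\|\hat v(P)\|$. Inside it, $E_N$ and $OA_N(E)$ are the closures of the tensors of degree $N$ and of degree at most $N$.

Multiplication defines a complete contraction $\pi_1\colon OA(E)\to\tilde A_1$. We say that $\pi_1$ is a *complete surjection* on a closed subspace $Z$ if, for some $K'$, every element of norm $<1$ in $\mathcal K\otimes_{\min}\tilde A_1$ has a preimage of norm $<K'$ in $\mathcal K\otimes_{\min}Z$. Here $\mathcal K$ denotes the compact operators on $\ell_2$.

**Theorem 0.2** ([P1, Theorem 2.5, Corollaries 2.4 and 2.7]). *Consider a setting with the similarity property, and an integer $N\ge0$.*

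*(a) Suppose that $\Phi(c)\le Kc^\nu$ for all large $c$, where $\nu<N+1$. Then $\pi_1$ is a complete surjection on $OA_N(E)$, and also on $E_N$ if $1\in E$.*

*(b) If $\pi_1$ is a complete surjection on $OA_N(E)$, there is $K_1$ such that $\Phi(c)\le K_1c^N$ for all $c\ge1$.*

*(c) There are an integer $d\ge0$ and a constant $K$ such that $c^d\le\Phi(c)\le Kc^d$ for all $c\ge1$.*

The proof in [P1] identifies a family of enveloping algebras with quotients of $OA(E)$. This step needs the Blecher–Ruan–Sinclair theorem [BRS], which in turn depends on Ruan's characterization of operator spaces. The proof also uses Paulsen's similarity theorem [Pa1] and an interpolation argument. To reach Theorem 0.1(b), it then calls on the Haagerup tensor product and the structure of maximal operator spaces. Later accounts are in [Pa2, Chapter 19], [P3, Chapter 27] and [Oz]. To our knowledge, all previous proofs go through [BRS].

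Our proof takes none of these results as input. Its core is the following formula. If $c>1$ and a matrix $f$ over $\mathcal A$ satisfies $\sup_{|u|\le c}\|u(f)\|<1$, then
$$f=\alpha+\sum_{j\ge1}c^{-j}\,\beta x(\delta x)^{j-1}\gamma, \tag{0.1}$$
where $x$ is a contractive matrix over $E$ and $\alpha,\beta,\gamma,\delta$ are scalar contractions. The $j$-th term is already a product with $j$ factors over $E$, so it only remains to cut off the series. The lemma behind (0.1) also proves Paulsen's theorem in a few lines. An optimal cutoff gives the lower bound $c^d\le\Phi(c)$ with no further argument.

The ideas come from the following sources.

1) The plan of expanding in powers of $1/c$, discarding the tail and iterating is Pisier's [P1]. So are the direct sum argument for the finiteness of $\Phi$ and the padding of products by the unit.

2) Formula (0.1) is a transfer function realization, obtained by Agler's method of cone separation and the "lurking isometry" [A]. The closest statement we know is that of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [GKVW, Theorems 2.3 and 3.4]. They obtain finite-dimensional realizations in commuting variables from a strict norm inequality, and Proposition 2.1 adapts their argument to an arbitrary algebra. See also [J], and [HM, BMV] for noncommuting variables. Lata, Mittal and Paulsen [LMP] went in the opposite direction, deriving Agler's factorization from [BRS].

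3) The cutoff in Lemma 2.2 is the classical optimal approximation of a bounded analytic function on a smaller disc, which goes back to Babenko [Ba].

4) The sublinear functional in Proposition 1.2 is of the kind used to factor operators through Hilbert space; compare [P2, Chapter 3].

What we add is the observation that these elementary devices suffice for the similarity degree theorem.

Maps act on matrices entrywise, and scalar matrices are regarded as matrices over any unital algebra. In §1 we prove the lemma of linear algebra and Paulsen's theorem. In §2 we prove the main result, for a generating set of matrices. Theorems 0.2 and 0.1 correspond to two choices of that set, made in §3 and §4.

## §1. Hermitian tensors. Preliminary results

Let $V$ be a complex vector space. For a column $v=(v_1,\dots,v_m)\in V^m$ put
$$[v]=\sum_i v_i\otimes\bar v_i\in V\otimes\bar V\qquad\text{(algebraic tensor product)}.$$
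Stacking two columns adds their brackets. The differences $[v]-[w]$ form the real vector space $Q$ of Hermitian tensors, and $V\otimes\bar V=Q\oplus iQ$. Hence a real linear form $\varphi$ on $Q$ that is nonnegative on brackets defines a semi-inner product on $V$, with $\langle v,v\rangle=\varphi([v])$.

Suppose now that $V$ is a left module over a unital algebra. Let $\mathcal Y$ be a set of square matrices over that algebra, containing the $1\times1$ matrix $0$ and stable under direct sums. Then
$$\mathcal C=\{[g]-[yg]\ :\ y\in\mathcal Y,\ g\text{ a column of the same size}\}$$
is a convex cone in $Q$, and it contains every bracket. We write $s\preceq t$ when $t-s\in\mathcal C$.

**Lemma 1.1.** *Let $V$ be a left module over a unital operator algebra $B$, and let $y\in M_m(B)$ with $\|y\|<1$. Suppose that columns $h,k,g$ over $V$ satisfy*
$$[h]-[k]=[g]-[yg].$$
*Then there are scalar contractions $\alpha,\beta,\gamma,\delta$ such that the matrix over $B$*
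$$F(z)=\alpha+\sum_{j\ge1}z^j\beta y(\delta y)^{j-1}\gamma$$
*satisfies $F(1)h=k$, and $\|F(z)\|\le1$ whenever $\|zy\|<1$.*

*Proof.* The columns $v=\binom{h}{yg}$ and $w=\binom{k}{g}$ have the same bracket. So for every linear form $\ell$ on $V$, the scalar columns $\ell(v)$ and $\ell(w)$ have the same Euclidean norm. Therefore $\ell(v)\mapsto\ell(w)$ is a well defined linear isometry on a subspace of a finite-dimensional Hilbert space. Extend it by zero on the orthogonal complement to a contraction $U=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$. Linear forms separate points, so $w=Uv$, that is,
$$k=\alpha h+\beta yg,\qquad g=\gamma h+\delta yg.$$
Put $G(z)=(1-z\delta y)^{-1}\gamma$, so that $F(z)=\alpha+z\beta yG(z)$. The second equation gives $g=G(1)h$, and then the first gives $k=F(1)h$.

Finally, $\binom{F}{G}=U\binom{1}{zyG}$. Hence, as Hilbert space operators,
$$F^*F+G^*G\le1+(zyG)^*(zyG)\le1+G^*G,$$
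and $\|F(z)\|\le1$. ∎

**Proposition 1.2** (Paulsen [Pa1]). *Let $u\colon B\to B(H)$ be a morphism of a unital operator algebra, with $\|u\|_{cb}\le K$. Then $S^{-1}u(\cdot)S$ is completely contractive for some $S$ with $\|S\|\,\|S^{-1}\|\le K$.*

*Proof.* Take $V=H$, with $B$ acting through $u$, and let $\mathcal Y$ consist of all square matrices over $B$ of norm $<1$. By Lemma 1.1, $[k]\preceq[h]$ implies $\|k\|\le K\|h\|$. Thus the function
$$p(t)=\inf\{K^2\|h\|^2-\|k\|^2\ :\ t\preceq[h]-[k]\}\qquad(t\in Q)$$
satisfies $p(0)=0$. It is nowhere $+\infty$, it is positively homogeneous, and stacking columns shows that it is subadditive. It is finite, since $0\le p(t)+p(-t)$.

By the Hahn–Banach theorem there is a linear form $\varphi\le p$. Evaluating at $[h]$, at $-[h]$ and on $-\mathcal C$, we find
$$\|h\|^2\le\varphi([h])\le K^2\|h\|^2,\qquad \varphi\ge0\ \text{ on }\mathcal C.$$
So $\varphi([h])=\|Th\|^2$ for an operator $T$ with $1\le T\le K$. Letting $T$ act on each coordinate, we have $\|Tu(y)g\|\le\|Tg\|$ for all $y\in\mathcal Y$ and all $g$. Take $S=T^{-1}$. ∎

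## §2. Main results

Let $\mathcal A$ be a unital algebra. Let $\mathcal X$ be a set of square matrices over $\mathcal A$, containing the $1\times1$ matrix $0$ and stable under direct sums, whose entries generate $\mathcal A$ as a unital algebra. For a morphism $u$, a matrix $f$ over $\mathcal A$ and $c\ge1$, put
$$|u|=\sup_{x\in\mathcal X}\|u(x)\|,\qquad \|f\|_c=\sup_{|u|\le c}\|u(f)\|.$$
The last supremum is finite because the entries of $\mathcal X$ generate $\mathcal A$. We assume that some injective morphism has $|u|\le1$. We define $\operatorname{Sim}$, $\Phi$ and the similarity property from $|u|$ as in §0.

A direct sum of sufficiently many morphisms with $|u|\le1$ gives a morphism $u_1$ with $\|u_1(f)\|=\|f\|_1$ for all $f$. So the completion $\tilde A_1$ of $\mathcal A$ for $\|\cdot\|_1$ is a unital operator algebra. We have
$$\operatorname{Sim}(u)=\sup\{\|u(f)\|\ :\ n\ge1,\ f\in M_n(\mathcal A),\ \|f\|_1\le1\}. \tag{2.1}$$
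The inequality $\ge$ follows from the definition of $\|f\|_1$. The inequality $\le$ is Proposition 1.2 for $B=\tilde A_1$, since $\|x\|_1\le1$ for $x\in\mathcal X$. In particular, $\|f\|_c\le\Phi(c)\|f\|_1$.

For a given $n$, let $W_j\subset M_n(\mathcal A)$ be the set of *words of length $j$*,
$$w=\alpha_0x_1\alpha_1\cdots x_j\alpha_j,$$
where $x_i\in\mathcal X$ and the $\alpha_i$ are rectangular scalar contractions. Such a word satisfies $\|u(w)\|\le|u|^j$, so $\|w\|_1\le1$. The set $W_j$ contains $0$ and is convex. This is clear for $j=0$, and for $j\ge1$ it follows from
$$tw+(1-t)w'=\begin{pmatrix}\sqrt t\,\alpha_0&\sqrt{1-t}\,\alpha_0'\end{pmatrix}(x_1\oplus x_1')(\alpha_1\oplus\alpha_1')\cdots(x_j\oplus x_j')\begin{pmatrix}\sqrt t\,\alpha_j\\ \sqrt{1-t}\,\alpha_j'\end{pmatrix}.$$
We put $\Sigma_N=W_0+\dots+W_N$.

**Proposition 2.1.** *Let $c>1$ and let $f\in M_n(\mathcal A)$ with $\|f\|_c<1$. Then there are $w_j\in W_j$ such that, in $M_n(\tilde A_1)$,*
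$$f=\sum_{j\ge0}c^{-j}w_j\qquad\text{and}\qquad\Big\|\sum_{j\ge0}z^jw_j\Big\|_1\le1\quad(|z|<1).$$

*Proof.* Take for $V$ the module of rows $M_{1,n}(\mathcal A)$, and let $\mathcal Y=c^{-1}\mathcal X$. An $n\times n$ matrix is a column of $n$ rows, so $[f]$ and $e=[I_n]$ are defined. We shall prove that $[f]\preceq e$.

Let $a$ be the $(i,j)$ entry of some $x\in\mathcal X$, and let $v\in V$. If $g$ is the column with $v$ in place $j$ and zeros elsewhere, then
$$[av]\preceq[xg]\preceq c^2[g]=c^2[v]. \tag{2.2}$$
Consider the set of $v\in V$ such that $[v]\preceq\lambda e$ for some $\lambda\ge0$. It is a linear subspace, because $[v+w]\preceq[v+w]+[v-w]=2[v]+2[w]$. It is a submodule by (2.2), and it contains the rows of $I_n$. So it is all of $V$. Consequently
$$p(t)=\inf\{\lambda\ge0\ :\ t\preceq\lambda e\}$$
is a finite sublinear function on $Q$.

By the Hahn–Banach theorem there is a linear form $\varphi\le p$ with $\varphi([f])=p([f])$. We have $\varphi(e)\le1$, and $\varphi\ge0$ on $\mathcal C$ since $p$ vanishes on $-\mathcal C$. Let $H$ be the Hilbert space obtained by separating and completing $V$ for the semi-inner product of $\varphi$. By (2.2), left multiplication defines a morphism $u\colon\mathcal A\to B(H)$. The positivity of $\varphi$ on $\mathcal C$ says that $|u|\le c$. If $\xi\in H^n$ is the class of $I_n$, then $u(f)\xi$ is the class of $f$. Hence
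$$p([f])=\varphi([f])=\|u(f)\xi\|^2\le\|f\|_c^2\,\varphi(e)<1,$$
which proves $[f]\preceq e$.

Thus $[I_n]-[f]=[g]-[yg]$ for some $g$ and some $y=x/c$ with $x\in\mathcal X$. Apply Lemma 1.1 to $B=\tilde A_1$ and the module $M_{1,n}(\tilde A_1)\supset V$. It gives $f=F(1)$, and $\|F(cz)\|_1\le1$ for $|z|<1$. The Taylor coefficients of $F(cz)$ are the words $w_0=\alpha$ and $w_j=\beta x(\delta x)^{j-1}\gamma$. ∎

**Lemma 2.2.** *Under the same hypotheses, for each $N\ge0$ there is $f'\in\Sigma_N$ with $\|f-f'\|_1\le c^{-N-1}$.*

*Proof.* Let $r=1/c$ and $f'=\sum_{j\le N}(r^j-r^{2N+2-j})w_j$. The coefficients lie in $[0,1]$, so $f'\in\Sigma_N$. Moreover,
$$f-f'=r^{N+1}\sum_{j\ge0}r^{|j-N-1|}w_j.$$
The Poisson kernel $P_r(z)=\sum_{k\in\mathbb Z}r^{|k|}z^k$ is a probability density for the normalized Haar measure $m$ on the unit circle. For $0<\rho<1$,
$$\sum_{j\ge0}r^{|j-N-1|}\rho^jw_j=\int\Big(\sum_{j\ge0}(\rho z)^jw_j\Big)\,\bar z^{N+1}P_r(z)\,dm(z),$$
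and the right side has norm at most $1$. Let $\rho\to1$. ∎

**Theorem 2.3.** *Assume the similarity property. For an integer $N\ge0$ the following are equivalent.*

*(i) $\Phi(c)<c^{N+1}$ for some $c>1$.*

*(ii) There is $K$ such that, for all $n$, the unit ball of $M_n(\tilde A_1)$ lies in the closure of $K\Sigma_N$.*

*(iii) There is $K_1$ such that $\Phi(c)\le K_1c^N$ for all $c\ge1$.*

*These conditions hold for some $N$. If $d$ is the least such $N$, then $c^d\le\Phi(c)\le K_1c^d$ for all $c\ge1$.*

*Proof.* (i) ⇒ (ii). Choose $M$ with $\Phi(c)<M<c^{N+1}$, and put $\theta=Mc^{-N-1}<1$. If $f\in M_n(\mathcal A)$ and $\|f\|_1\le1$, then $\|f/M\|_c<1$. By Lemma 2.2,
$$f=Mf'+\theta f_1,\qquad f'\in\Sigma_N,\quad f_1\in M_n(\mathcal A),\quad\|f_1\|_1\le1.$$
Repeat this with $f_1$, and so on. Since $\Sigma_N$ is convex and contains $0$, we find that $f$ lies in the closure of $M(1-\theta)^{-1}\Sigma_N$. Such $f$ are dense in the unit ball of $M_n(\tilde A_1)$.

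(ii) ⇒ (iii). Let $|u|\le c$. By the similarity property and (2.1), $u$ is continuous for $\|\cdot\|_1$. On $\Sigma_N$ it is bounded by $1+c+\dots+c^N$. So (ii) and (2.1) give $\operatorname{Sim}(u)\le K(N+1)c^N$.

(iii) ⇒ (i). Take $c$ large.

For any sequence of morphisms with $|u_j|\le2$, formula (2.1) gives $\sup_j\operatorname{Sim}(u_j)\le\operatorname{Sim}(\bigoplus_j u_j)<\infty$. Hence $\Phi(2)<\infty$, and (i) holds for large $N$. If $d\ge1$, the failure of (i) for $N=d-1$ says that $\Phi(c)\ge c^d$ for all $c>1$. When $d=0$ or $c=1$, this bound is the trivial $\Phi\ge1$. ∎

## §3. Similarity settings

*Proof of Theorem 0.2.* Let $\mathcal X$ be the union of the closed unit balls of the spaces $M_m(E)$. Then $|u|=\|u_{|E}\|_{cb}$, so the notation of §2 agrees with that of §0. Part (c) is contained in Theorem 2.3.

(a) Condition (i) of Theorem 2.3 holds for large $c$, so (ii) holds. A word $\alpha_0x_1\cdots x_j\alpha_j$ can be read in the tensor algebra. There it lies in the unit ball of $M_n(E_j)$, because each complete contraction on $E$ turns it into a product of contractions. Thus every element of $\Sigma_N$ has a preimage of norm at most $N+1$ in $M_n(OA_N(E))$.

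It follows that the image of the ball of radius $K(N+1)$ in $\mathcal K\otimes_{\min}OA_N(E)$ has closure containing the unit ball of $\mathcal K\otimes_{\min}\tilde A_1$. Successive approximation, as in the open mapping theorem, gives the complete surjection.

If $1\in E$, put $\lambda=\|1\|_E\ge1$. Then $\lambda^{-1}I_n\in\mathcal X$, so $W_j\subset\lambda^NW_N$ for $j\le N$. By convexity $\Sigma_N\subset(N+1)\lambda^NW_N$, and the same argument applies with $E_N$ in place of $OA_N(E)$.

(b) Let $|u|\le c$ and $v=c^{-1}u_{|E}$. Let $P=P_0+\dots+P_N$, where $P_j$ is a matrix over $E^{\otimes j}$, and put $q(z)=\sum_j z^{N-j}\hat v(P_j)$. For $|z|=1$ the map $\bar zv$ is a complete contraction, so $\|q(z)\|\le\|P\|$. By the maximum principle,
$$\|u\pi_1(P)\|=c^N\|q(1/c)\|\le c^N\|P\|.$$
By the similarity property, $u$ extends to a completely bounded map on $\tilde A_1$. So this inequality persists for $P\in\mathcal K\otimes_{\min}OA_N(E)$. The complete surjection and (2.1) now give $\operatorname{Sim}(u)\le K'c^N$. ∎

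## §4. Operator algebras

*Proof of Theorem 0.1.* Take $\mathcal A=A$, and let $\mathcal X$ consist of the diagonal matrices with entries in the closed unit ball of $A$. Then $|u|=\|u\|$, and part (a) is contained in Theorem 2.3.

In (b), the implication 2 ⇒ 3 holds because $\|u(D)\|\le\|u\|\,\|D\|$ for diagonal $D$, and 3 ⇒ 1 is trivial. For the rest we may assume that every bounded morphism is completely bounded. Put $C=\|u_1\|_{cb}$, with $u_1$ as in §2. Then $\|f\|\le\|f\|_1\le C\|f\|$ for every matrix $f$ over $A$, and (2.1) gives
$$\operatorname{Sim}(u)\le\|u\|_{cb}\le C\operatorname{Sim}(u).$$
So the similarity property holds, and condition 3 is equivalent to (iii) of Theorem 2.3. This proves the last assertion of (b).

Condition 1 implies (i), and hence (ii). It remains to pass from (ii) to the exact factorization in condition 2. If $N=0$ this is immediate, since $W_0$ is compact. Let $N\ge1$ and $\|f\|\le1$. As $I_n\in\mathcal X$, we have $W_j\subset W_N$ for $j\le N$. So (ii) gives
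$$f=CK(N+1)\,w+a,\qquad w\in W_N,\qquad\sum_{i,j}\|a_{ij}\|\le1.$$
A matrix with a single nonzero entry, of norm at most $1$, belongs to $W_1$. By convexity $a\in W_1\subset W_N$. By convexity again, $f\in(CK(N+1)+1)\,W_N$, which is condition 2. ∎

**Remark 4.1.** For $N\ge1$, condition 2 also yields the factorization of infinite matrices stated in [P1]. Write an element of the open unit ball of $\mathcal K\otimes_{\min}A$ as $f=\sum_{k\ge0}f_k$, with finite matrices $f_k$ of norm at most $2^{-k(2N+1)}$. Factor each $f_k$ so that its $2N+1$ factors have norm at most $K^{1/(2N+1)}2^{-k}$. Arrange the first factors in a row, the last factors in a column, and the others in block diagonal matrices. This gives $f=\alpha_0D_1\cdots D_N\alpha_N$ with $\alpha_i\in\mathcal K$ and diagonal $D_i\in\mathcal K\otimes_{\min}A$. The product of the norms is at most $4K/3$.
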